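\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Zar}{\operatorname{Zar}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title[A local-global principle for Pr\"ufer intersections]
{A local-global principle for Pr\"ufer intersections of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an inverse closed set of valuation rings of a field $F$, and let $A$ be their intersection. Each $V\in X$ determines a set $X_V$ of valuation rings of the residue field of $V$. Suppose that $A$ has quotient field $F$, finite valuative dimension and uncountable residue fields. We prove that $A$ is a Pr\"ufer domain if and only if $F$ is countably generated over each localization of $A$ at a maximal ideal and, for each $V\in X$ of rank one, the rings in $X_V$ intersect in a Pr\"ufer domain with full quotient field. This is deduced from a criterion valid for arbitrary residue fields. It follows that in a function field of any dimension over an uncountable field, every inverse closed set that is first countable in the patch topology has a Pr\"ufer intersection. We also answer a question of Gilmer and Heinzer: for each countable field $k$, there are two one-dimensional local domains with quotient field $k(x,y)$ whose intersection is $k$.
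\end{abstract}

\maketitle

\section{Introduction}

Fix a field $F$, and let $\Zar(F)$ be the Zariski-Riemann space of its valuation rings. For $V\in\Zar(F)$ we write $\M_V$ for the maximal ideal and $\kappa(V)$ for the residue field. The {\it holomorphy ring} of a nonempty set $X\subseteq\Zar(F)$ is $A(X)=\bigcap_{V\in X}V$. We call $X$ {\it affine} if $A(X)$ is a Pr\"ufer domain with quotient field $F$, and our subject is the problem of recognizing the affine sets.

Adjoining patch limit points and overrings to $X$ does not change $A(X)$. We may therefore assume that $X$ is closed under both operations, that is, {\it inverse closed}. The {\it fiber} of $X$ at $V\in X$ is then
$$X_V=\{U/\M_V: U\in X,\ U\subseteq V\}\subseteq\Zar(\kappa(V)).$$
It is easy to see that the fibers of an affine set are affine. We determine what is needed for the converse.

\medskip

\noindent{\bf Main Theorem.} {\it Let $X\subseteq\Zar(F)$ be inverse closed. Suppose that $A=A(X)$ has quotient field $F$ and finite valuative dimension, and that $A/M$ is uncountable for each maximal ideal $M$. Then $A$ is a Pr\"ufer domain if and only if
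\begin{enumerate}
\item[{\rm (a)}] $F$ is a countably generated $A_M$-module for each maximal ideal $M$, and
\item[{\rm (b)}] $X_V$ is affine for each $V\in X$ of rank one.
\end{enumerate}}

\medskip

Condition (a) is automatic when $A$ is a {\it G-domain}, meaning that $F=A[1/t]$ for some $t\in A$. For such rings the problem is thus decided entirely in the residue fields, where the dimension is smaller. Induction on the dimension yields a purely topological test (Theorem~\ref{top}): if $F$ has finite transcendence degree over an uncountable field $k$, then every inverse closed set of valuation rings of $F/k$ that is first countable in the patch topology is affine. We also obtain a principal ideal theorem in arbitrary finite rank, a theorem on finite intersections of Pr\"ufer domains, and a criterion in terms of complete curves.

The classical sufficient conditions for $X$ to be affine restrict either the residue fields, which must uniformly fail to be algebraically closed \cite{Dress,Gil,Roq}, or the cardinality of $X$ \cite{OR}. Olberding \cite{OGeo} unified them by showing that $X$ is affine exactly when its morphisms to the projective line factor through affine schemes. Our starting point is his theorem in \cite{OCpt} that a quasicompact set of rank one valuation rings, with some nonzero element in all of their maximal ideals, has a B\'ezout holomorphy ring; see \cite{OTop} for extensions. There the holomorphy ring is a G-domain and each fiber in (b) is a single point. Once compactness is dropped, limit points of higher rank appear, and the Main Theorem says exactly when they obstruct the Pr\"ufer property. Detailed results in low dimension can be found in \cite{HLOT,Interval,Per}. We note that the theorem of \cite{OCpt} needs neither finite dimension nor uncountable residue fields, so it is not formally contained in ours.

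The proof passes through a criterion that places no restriction on the residue fields. For a domain $A$ with quotient field $F$ and $0\ne u\in F$, put
$$T_n(u)=I^n(A:_FI^n),\quad\text{where } I=A+Au.$$
The ring $A$ is Pr\"ufer if and only if all these ideals equal $A$. We call $A$ {\it asymptotically Pr\"ufer} if for each $u$ there is $0\ne t\in A$ with the following property: for every $q\ge1$ there is $j\ge1$ such that $t^j\in T_{qj}(u)$. For example, it suffices that $\bigcap_nT_n(u)\ne0$ for each $u$.

\medskip

\noindent{\bf Main Lemma.} {\it Let $X\subseteq\Zar(F)$ be inverse closed, and suppose that $A=A(X)$ has quotient field $F$ and finite valuative dimension. Then $A$ is a Pr\"ufer domain if and only if $A_M$ is asymptotically Pr\"ufer for each maximal ideal $M$ and $X_V$ is affine for each $V\in X$ of rank one.}

\medskip

For G-domains we restate the asymptotic condition as the requirement that no valuation be a nontrivial average of rank one valuations from $X$ (Theorem~\ref{jensen}). Countable fields really do behave differently. Gilmer and Heinzer \cite[Question 2.1]{GH} asked in 1981 whether the intersection of two one-dimensional local domains with quotient field $F$ again has quotient field $F$; the question is recalled in \cite[Remark 5.12]{OCpt}. We show in Theorem~\ref{GH} that for algebras over a field $k$ the answer is yes if $k$ is uncountable and no if $k$ is countable.

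Several ideas come from analytic geometry. The fibers $X_V$ are analogous to Temkin's reductions of germs \cite{Tem}. The proof of the Main Lemma was suggested by Rossi's local maximum modulus principle \cite{Rossi}, and Theorem~\ref{jensen} by Sibony's B-regular sets \cite{Sib}. Rational functions like those in Lemmas~\ref{cutoff} and~\ref{large} were used by Kedlaya \cite[Section 3]{Ked} to study Banach fields. The example in Theorem~\ref{GH} is built from valuations at infinity of the affine plane, whose intersections were studied by Xie \cite{Xie}.

\section{Topological preliminaries}

A valuation ring is denoted by a capital letter and its additive valuation by the matching small letter, with $v(0)=\infty$. For a finite set $H\subseteq F$ we put $v(H)=\min_{h\in H}v(h)$, and we use the same notation for the module that $H$ generates over a subring of $V$. In an ordered group, $\gamma^+=\max(\gamma,0)$ and $\gamma^-=\max(-\gamma,0)$. If $D$ is a subring of $F$, then $\Zar(F/D)$ is the set of valuation rings of $F$ containing $D$. The {\it valuative dimension} of a domain is the supremum of the ranks of its valuation overrings. Local rings need not be Noetherian.

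The {\it patch topology} on $\Zar(F)$ is generated by the sets $\{V:f\in V\}$ and their complements. It is compact and Hausdorff, and a set defined by an inequality such as $v(f)\ge m\,v(H)+v(t)$ is both open and closed. All topological terms applied to subsets of $\Zar(F)$ below refer to this topology. A nonempty set is {\it inverse closed} if it is closed and contains all overrings of its members. The {\it inverse closure} of a nonempty set $X$ consists of the overrings of the members of its closure. It is inverse closed and has the same holomorphy ring as $X$; see \cite{FFL,OZR}.

For $V\in\Zar(F)$, the map $U\mapsto U/\M_V$ is a homeomorphism from the closed set $\{U:U\subseteq V\}$ onto $\Zar(\kappa(V))$. Hence the fibers of an inverse closed set $X$ are inverse closed. The fiber of $X_V$ at $U/\M_V$ is $X_U$, and $X_F=X$.

\begin{lemma}\label{basic}
Let $X$ be inverse closed, and let $A=A(X)$.
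\begin{enumerate}
\item[{\rm (1)}] If $M$ is a maximal ideal of $A$, then $X^M=\{V\in X:A_M\subseteq V\}$ is inverse closed and $A(X^M)=A_M$.
\item[{\rm (2)}] If $X$ is affine, then so are its nonempty subsets and its fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is clear. Let $f\in A(X^M)$ and $S=A\setminus M$. For $V\in X$ we have $S^{-1}V\in X^M$, so $sf\in V$ for some $s\in S$. By compactness finitely many $s$ suffice for all $V$, and their product multiplies $f$ into $A$.

(2) Overrings of Pr\"ufer domains are Pr\"ufer, which settles the case of subsets. If $V\in X$, then $V=A_P$ for a prime $P$, and $A(X_V)$ contains the Pr\"ufer domain $A/P$, whose quotient field is $\kappa(V)$.
\end{proof}

\begin{lemma}\label{standard}
\
\begin{enumerate}
\item[{\rm (1)}] Let $R$ be an integrally closed local domain with quotient field $F$ and residue field $k$. If $R$ is not a valuation ring, then some $W\in\Zar(F)$ dominates $R$ and has $\kappa(W)$ transcendental over $k$.
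\item[{\rm (2)}] Let $D$ be a subring of $F$, and let $H\subseteq F$ be a finite set containing $1$. If $g\in F$ is integral over $D[H]$, then there is $m\ge1$ such that $v(g)\ge m\,v(H)$ for all $V\in\Zar(F/D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $N$ be the maximal ideal of $R$, and choose $u$ with $u,u^{-1}\notin R$. Seidenberg's lemma \cite[Theorem 7]{Sei} states that $R[u]/NR[u]$ is a polynomial ring over $k$ in the image of $u$. Take $W$ dominating $R[u]_{NR[u]}$.

(2) Let $g^r+b_1g^{r-1}+\cdots+b_r=0$, where the $b_i$ are polynomials in $H$ over $D$ of degree at most $m$. Since $v(H)\le0$, we have $v(b_i)\ge im\,v(H)$. If $v(g)<m\,v(H)$, then $g^r$ has smaller value than every other term, which is impossible.
\end{proof}

\section{Valuation rings of maximal residual transcendence degree}

The purpose of this section is to separate one well chosen valuation overring of a local domain from all the valuation overrings that are independent of it.

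\begin{notation}\label{setup}
Let $A$ be an integrally closed local domain with quotient field $F$, residue field $k$ and finite valuative dimension. Suppose that $A$ is not a valuation ring. If $W$ dominates $A$, then the transcendence degree of $\kappa(W)$ over $k$ is at most the valuative dimension of $A$, as one sees by composing $W$ with valuations of $\kappa(W)/k$. Choose $W$ for which this degree $d$ is as large as possible. By Lemma~\ref{standard}(1), $d\ge1$.

Choose $h_1,\dots,h_d\in W$ whose residues are algebraically independent over $k$, and put $h_0=1$ and $H=\{h_0,\dots,h_d\}$. The $h_i$ are units of $W$. Since $A$ is not a field, $W\ne F$. Let $Y$ be the rank one overring of $W$. It contains every overring of $W$ other than $F$.
\end{notation}

\begin{lemma}\label{isolate}
Let $0\ne t\in A$, and let $E$ be a closed subset of $\Zar(F/A)$ having no member contained in $Y$. Then there are a unit $g$ of $W$ and an integer $m\ge1$ such that
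\begin{align*}
v(g)&\ge m\,v(H)&&\text{for all }V\in\Zar(F/A),\\
v(g)&\ge m\,v(H)+v(t)&&\text{for all }V\in E.
\end{align*}
\end{lemma}

\begin{proof}
Call $(g,m)$ {\it admissible} if $g$ is a unit of $W$, $m\ge1$, and the first inequality holds for all $V\in\Zar(F/A)$. The pair $(1,1)$ is admissible. If $(g,m)$ and $(g',m')$ are admissible, then so is $(gg',m+m')$, and this pair satisfies the second inequality wherever one of the two given pairs does. The second inequality defines an open set. By compactness, it therefore suffices to find an admissible pair that satisfies it at one given $V\in E$.

If $v(t)=0$, take $(1,1)$. Otherwise let $U$ be the localization of $V$ at the radical of $tV$. Then $U\ne F$ and $U\not\subseteq Y$. It is enough to find an admissible pair with
\begin{equation}\label{strict}
u(g)>m\,u(H).
\end{equation}
Indeed, choose $i$ with $v(h_i)=v(H)$. Then \eqref{strict} says that $g/h_i^m\in\M_U=\sqrt{tV}$, so $(g^j,jm)$ has the required property for large $j$.

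Let $B=A[H]$ and $Q=\M_W\cap B$. We distinguish three cases.

\smallskip
{\sc Case 1}: $B\not\subseteq U$. Then $u(H)<0$, and $(1,1)$ satisfies \eqref{strict}.

\smallskip
{\sc Case 2}: $B\subseteq U$ and $B_Q\not\subseteq U$. Then $u(H)=0$ and some $p\in B\setminus Q$ lies in $\M_U$. For large $m$ the pair $(p,m)$ is admissible, and it satisfies \eqref{strict}.

\smallskip
{\sc Case 3}: $B_Q\subseteq U$. Let $C$ be the integral closure of $B_Q$ in $F$, and let $N=\M_W\cap C$. The local ring $C_N$ dominates $A$, and its residue field contains the residues of $h_1,\dots,h_d$. If $C_N$ were not a valuation ring, Lemma~\ref{standard}(1) would give a valuation ring dominating $A$ with residual transcendence degree greater than $d$. Thus $C_N$ is a valuation ring dominated by $W$, and so $C_N=W$.

Now $C\subseteq U$. If $\M_U\cap C\subseteq N$, then $W\subseteq U$, and since $U\ne F$ this gives $U\subseteq Y$, a contradiction. Hence there is $c\in C\setminus N$ with $u(c)>0$. Choose $p\in B\setminus Q$ such that $g=pc$ is integral over $B$. Then $g$ is a unit of $W$, and $(g,m)$ is admissible for some $m$ by Lemma~\ref{standard}(2). Finally, $u(g)>0=u(H)$, so \eqref{strict} holds.
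\end{proof}

\section{Asymptotically Pr\"ufer domains}

Let $A$ be a domain with quotient field $F$. The $T_n(u)$ are ideals of $A$, and $T_m(u)T_n(u)\subseteq T_{m+n}(u)$. So in the definition of an asymptotically Pr\"ufer domain we may replace $j$ by any positive multiple, and $t$ by any nonzero multiple in $A$. In particular, finitely many elements $u$ can be served by the same $t$ and, for given $q$, by the same $j$. The property passes to localizations, and Pr\"ufer domains have it with $t=1$.

\begin{lemma}\label{cutoff}
If $0\ne t\in A$ and $t^j\in T_{2n}(u)$, then there is $e\in F$ such that for all $V\in\Zar(F/A)$,
$$v(e)\ge n\,v(u)^--j\,v(t)\quad\text{and}\quad v(1-e)\ge n\,v(u)^+-j\,v(t).$$
\end{lemma}

\begin{proof}
Write $t^j=\sum_{i=0}^{2n}b_iu^i$ with $b_i\in(A:_FI^{2n})$. Then $v(b_i)\ge2n\,v(u)^-$, and hence $v(b_iu^i)\ge(2n-i)v(u)^-+i\,v(u)^+$. Take $e=t^{-j}\sum_{i<n}b_iu^i$.
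\end{proof}

\begin{proof}[Proof of the Main Lemma]
The conditions are necessary by Lemma~\ref{basic}(2). Suppose that they hold. We must show that each $A_M$ is a valuation ring. The fibers of $X^M$ are subsets of fibers of $X$, so by Lemma~\ref{basic} we may replace $X$ by $X^M$. Thus $A$ is local and asymptotically Pr\"ufer.

Suppose that $A$ is not a valuation ring, and adopt Notation~\ref{setup}. We will show that $h_1\in A$. This is a contradiction, because the residue of $h_1$ in $\kappa(W)$ is transcendental over $k$. Neither $W$ nor $Y$ is assumed to belong to $X$.

\medskip
{\sc Claim 1.} There is $0\ne\sigma\in F$ such that $w(\sigma)\le0$ and $v(\sigma H)\ge0$ for all $V\in X$ contained in $Y$.

\smallskip
If $Y\notin X$, then no member of $X$ is contained in $Y$, and we take $\sigma=1$. Suppose that $Y\in X$. Then $R=A(X_Y)$ is a Pr\"ufer domain with quotient field $\kappa(Y)$, so the residues $\bar h_i\in\kappa(Y)$ generate an invertible fractional ideal $\bar H$ of $R$. Write $1=\sum_is_i\bar h_i$ with $s_i\bar H\subseteq R$. The $\bar h_i$ are units of $W/\M_Y$, so some $s_i$ lies outside the maximal ideal of $W/\M_Y$. Any preimage $\sigma\in Y$ of this $s_i$ has the required properties.

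\medskip
{\sc Claim 2.} There are nonzero $u_1,\dots,u_r\in\M_Y$, with $r\ge1$, such that
\begin{equation}\label{poles}
v(\sigma H)+\sum_{l=1}^rv(u_l)^-\ge0\quad\text{for all }V\in X.
\end{equation}

\smallskip
Let $Z$ be the closed set $\{V\in X:v(\sigma H)<0\}$, and let $V\in Z$. Then $V\ne F$, and $V\not\subseteq Y$ by Claim 1. Since $Y$ has rank one, $V$ and $Y$ are independent. The approximation theorem for independent valuations \cite[Theorem 2.4.1]{EP} gives $0\ne u\in\M_Y$ with $v(u)=v(\sigma H)$. This equality persists on a neighborhood of $V$, and finitely many such neighborhoods cover $Z$. If $Z$ is empty, any nonzero $u_1\in\M_Y$ will do. This proves Claim 2.

\medskip
Choose one $t$ that serves $u_1,\dots,u_r$ in the definition of an asymptotically Pr\"ufer domain. Since $Y$ has rank one, there is an integer $c\ge1$ such that $u_l^c/t\in\M_Y$ for all $l$. Consequently
\begin{equation}\label{inner}
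c\,v(u_l)>v(t)\quad\text{for all }l
\end{equation}
whenever $V\subseteq Y$. Let $E$ be the set of $V\in X$ at which \eqref{inner} fails. It is closed and has no member contained in $Y$. Let $g$ and $m$ be given by Lemma~\ref{isolate} for $E$ and $t$.

Put $q=\max(c,rm+1)$, and choose $j\ge1$ such that $t^j\in T_{2qj}(u_l)$ for all $l$. By Lemma~\ref{cutoff} there are $e_1,\dots,e_r\in F$ such that for all $V\in\Zar(F/A)$,
\begin{equation}\label{e}
v(e_l)\ge qj\,v(u_l)^--j\,v(t),\qquad v(1-e_l)\ge qj\,v(u_l)^+-j\,v(t).
\end{equation}
Since $q\ge c$, the second inequality shows that each $e_l$ is a unit in every $V\in\Zar(F/A)$ satisfying \eqref{inner}. In particular, each $e_l$ is a unit of $W$. Put $n=rjm+1$, so that $n\le qj$, and define
$$G_i=h_i\,g^{rj}\sigma^n\,e_1\cdots e_r\qquad(0\le i\le d).$$

\medskip
{\sc Claim 3.} Each $G_i$ lies in $A$.

\smallskip
Let $V\in X$, and put $\delta=v(g)-m\,v(H)\ge0$. Then
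$$v(G_i)\ge n\,v(\sigma H)+rj\,\delta+\sum_lv(e_l).$$
If $V\in E$, then $\delta\ge v(t)$, so \eqref{e} and \eqref{poles} give
$$v(G_i)\ge n\,v(\sigma H)+qj\sum_lv(u_l)^-\ge0.$$
If $V\notin E$, then \eqref{inner} holds, so $v(e_l)=0$ and $v(u_l)>0$ for all $l$. By \eqref{poles}, $v(\sigma H)\ge0$, and again $v(G_i)\ge0$. This proves Claim 3.

\medskip
The elements $g$ and $e_l$ are units of $W$, so $w(G_0)=n\,w(\sigma)\le0$. Since $G_0\in A$ and $W$ dominates $A$, it follows that $G_0$ is a unit of $A$. Therefore $h_1=G_1/G_0\in A$, which is the desired contradiction.
\end{proof}

\begin{corollary}\label{recursive}
Let $X\subseteq\Zar(F/D)$ be inverse closed, where $D$ is a subring of $F$ such that the members of $\Zar(F/D)$ have bounded rank. Then $X$ is affine if and only if for every $V\in X$, the ring $A(X_V)$ is asymptotically Pr\"ufer with quotient field $\kappa(V)$.
\end{corollary}

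\begin{proof}
Necessity follows from Lemma~\ref{basic}(2). For sufficiency, use induction on the bound, the case of bound $0$ being trivial. If $V\in X$ has rank one, then the valuation rings of $\kappa(V)$ that contain the image of $D$ satisfy a smaller bound, so $X_V$ is affine. Now use the hypothesis at $V=F$ and apply the Main Lemma.
\end{proof}

\section{G-domains and a question of Gilmer and Heinzer}

Let $X$ be inverse closed. Suppose that $A=A(X)$ has finite valuative dimension and that $A[1/t]=F$ for a nonunit $t\in A$. Let $\K$ be the set of valuations $w:F^\times\to\mathbb R$ that are nonnegative on $A$ and satisfy $w(t)=1$. Each $f\in F^\times$ is bounded on $\K$, so $\K$ is compact in the topology of pointwise convergence.

Every valuation overring $V\ne F$ of $A$ has $t\in\M_V$. The rank one overring of $V$ therefore defines a point $v^1\in\K$. We have $v^1(f)>\rho$ if and only if $f^b/t^a\in V$ for some integers $a$ and $b>0$ with $a/b>\rho$. Thus $V\mapsto v^1$ is continuous. The image $K$ of the closed set $X\setminus\{F\}=\{V\in X:t\in\M_V\}$ is consequently compact. It consists of the normalized valuations of the rank one members of $X$. Observe that
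\begin{equation}\label{pos}
v(f)>0\text{ for all }v\in K\quad\Longrightarrow\quad f\in A.
\end{equation}
Call a Radon probability measure $\mu$ on $K$ a {\it Jensen measure} if the map $f\mapsto\int v(f)\,d\mu(v)$ is a valuation of $F$.

\begin{theorem}\label{jensen}
In this situation, and with no restriction on residue fields, $A$ is a Pr\"ufer domain if and only if $X_V$ is affine for each $V\in X$ of rank one and every Jensen measure on $K$ is a point mass.
\end{theorem}

\begin{proof}
Suppose that $A$ is Pr\"ufer, so that its fibers are affine. Let $\mu$ be a Jensen measure with associated valuation $w$, and let $u\in F^\times$. Write $1=a+bu$ with $a,b\in(A:_FA+Au)$. Then $w(a)$ and $w(b)$ are at least $\beta=\int v(u)^-d\mu$. Hence
$$0=w(1)\ge\min(w(a),w(b)+w(u))\ge\beta-w(u)^-.$$
Thus $\int v(u)^-d\mu\le(\int v(u)\,d\mu)^-$, so $v(u)$ does not take both signs on the support of $\mu$. Two distinct points of $K$ give opposite signs to some element of the form $f^i/t^j$. So the support is a single point.

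For the converse, by the Main Lemma it suffices to construct a Jensen measure that is not a point mass, assuming that $A$ is not asymptotically Pr\"ufer. Under this assumption there are $u$ and $q$ such that $t^j\notin T_{qj}$ for all $j\ge1$, where $T_n=T_n(u)$. Consider the closed sets
$$\K_j=\{w\in\K:w(a)\ge j\text{ for all }a\in T_{2qj}\}.$$

Suppose that $\K_j$ is empty. By compactness there is a finitely generated ideal $J\subseteq T_{2qj}$ with $w(J)<j$ for all $w\in\K$. Then $t^j\in JV$ for all $V\in\Zar(F/A)$, so $t^j$ is integral over $J$ \cite[Section 6.8]{HS}. Hence $(J+t^jA)^{r+1}=J(J+t^jA)^r$ for some $r\ge1$. It follows that $t^{2rj}\in J^r\subseteq T_{2qrj}$, contrary to the choice of $q$. Thus each $\K_j$ is nonempty. Since $\K_{ij}\subseteq\K_j$, some $w\in\K$ lies in every $\K_j$.

For a continuous function $\varphi:K\to\mathbb R$, define
$$p(\varphi)=\inf\{w(f)/n: f\in F^\times,\ n\ge1,\ v(f)\ge n\varphi(v)\text{ for all }v\in K\}.$$
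If $v(f)\ge0$ on $K$, then $tf^N\in A$ for all $N\ge 1$ by \eqref{pos}, so $w(f)\ge0$. Comparison with powers of $t$ now shows that $|p(\varphi)|\le\|\varphi\|_\infty$. The functional $p$ is subadditive and homogeneous for positive rational scalars. It is therefore continuous and sublinear.

Let $\varphi(v)=v(u)^-$, and suppose that $v(f)\ge n\varphi(v)$ on $K$. Put $N=2qj$ and $b=tf^N$. By \eqref{pos}, $bu^i\in A$ for $0\le i\le nN$. So $b$ and $bu^{nN}$ lie in $T_{nN}$, and since $w\in\K_{nj}$,
$$nj\le1+N\,w(f)-nN\,w(u)^-.$$
Dividing by $nN$ and letting $j\to\infty$, we obtain $p(\varphi)\ge w(u)^-+1/(2q)$.

By the Hahn-Banach theorem there is a linear functional $\lambda\le p$ with $\lambda(\varphi)=p(\varphi)$. It is positive, because $p(\psi)\le0$ when $\psi\le0$. Applying $\lambda\le p$ to $f$ and to $f^{-1}$ shows that $\lambda$ sends the function $v\mapsto v(f)$ to $w(f)$. In particular $\lambda(1)=w(t)=1$. By the Riesz representation theorem, $\lambda$ is integration against a Jensen measure with associated valuation $w$. If this measure were a point mass, it would be concentrated at $w$, and we would have $\lambda(\varphi)=w(u)^-$. As this is not the case, the proof is complete.
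\end{proof}

The next theorem answers the question of Gilmer and Heinzer.

\begin{theorem}\label{GH}
Let $k$ be a field.
\begin{enumerate}
\item[{\rm (1)}] If $k$ is uncountable and $D_1,D_2$ are one-dimensional local domains containing $k$ with the same quotient field $F$, then $D_1\cap D_2$ has quotient field $F$.
\item[{\rm (2)}] If $k$ is finite or countably infinite, then there are one-dimensional local domains $D_1,D_2$ with quotient field $k(x,y)$ such that $D_1\cap D_2=k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $t_i$ be a nonzero element of the maximal ideal $\mathfrak m_i$ of $D_i$, so that $D_i[1/t_i]=F$. For $\alpha\in k^\times$, the element $1-\alpha t_1$ is a unit of $D_1$, and $t_2^N/(1-\alpha t_1)\in D_2$ for some $N\ge 1$. One $N$ works for infinitely many $\alpha$. Choose $n$ with $t_2^{N+1}t_1^n\in\mathfrak m_1$, choose distinct $\alpha_0,\dots,\alpha_n$ among these $\alpha$, and put
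$$t=\frac{t_2^{N+1}\,t_1^n}{(1-\alpha_0t_1)\cdots(1-\alpha_nt_1)}\in\mathfrak m_1.$$
By partial fractions, $t$ is a $k$-linear combination of the $t_2^{N+1}/(1-\alpha_jt_1)$, so $t\in\mathfrak m_2$ as well. Each element of $F$ is thus multiplied into $D_1\cap D_2$ by a power of $t$.

(2) Let $F=k(x,y)$. List the irreducible polynomials of $k[x,y]$, up to scalars, as $p_1,p_2,\dots$, and let $d_j=\deg p_j$. Let $L$ be the set of real valuations $v$ of $F$, trivial on $k$, such that
$$\min(v(x),v(y))=-1\quad\text{and}\quad v(p_j)\le2^jd_j\ \text{ for all }j.$$
The first condition implies that $v(p_j)\ge-d_j$. Hence every $f\in F^\times$ is bounded on $L$. The valuation $-\deg$ belongs to $L$.

\medskip
{\sc Claim.} For each $f\in F^\times$ there is $v\in L$ with $v(f)\le0$.

\smallskip
Take $n$ so large that $f$ is a scalar times a product of integer powers of $p_1,\dots,p_n$. Put $\Delta=2^nd_1\cdots d_n$, $m_j=\Delta/(2^jd_j)$ and $\theta=\prod_{j\le n}p_j^{m_j}$. Then $F$ is a function field in one variable over $k(\theta)$. Consider a place of $F/k(\theta)$ at which neither $x$ nor $y$ has a pole. There $\theta$ is a unit, hence so are $p_1,\dots,p_n$ and $f$. The divisor of $f$ is therefore supported on the nonempty set of poles of $x$ and $y$. Since this divisor has degree zero, one of these poles $v_n$ satisfies $v_n(f)\le0$.

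Scale $v_n$ so that $\min(v_n(x),v_n(y))=-1$. Since $\sum_{i\le n}m_id_i<\Delta$, we have $0=v_n(\theta)\ge m_jv_n(p_j)-\Delta$. That is, $v_n(p_j)\le2^jd_j$ for $j\le n$. By a diagonal argument, a subsequence of the $v_n$ converges at every $p_j$, hence at every element of $F^\times$. The limit lies in $L$ and satisfies $v(f)\le0$. This proves the claim.

\medskip
Let $L_1=\{v\in L:v(x)=-1\}$ and $L_2=\{v\in L:v(y)=-1\}$, and put
$$\mathfrak m_i=\{f\in F:\inf_{v\in L_i}v(f)>0\},\qquad D_i=k+\mathfrak m_i.$$
Then $D_i$ is a ring. It is local with maximal ideal $\mathfrak m_i$, because $(c+a)^{-1}=c^{-1}-a/(c(c+a))$ for $c\in k^\times$ and $a\in\mathfrak m_i$. We have $1/x\in\mathfrak m_1$ and $1/y\in\mathfrak m_2$. If $a\in\mathfrak m_i$ and $f\in F^\times$, then $a^Nf\in\mathfrak m_i$ for large $N$, since $f$ is bounded on $L$. So $D_i$ has quotient field $F$, and $\mathfrak m_i$ is its only nonzero prime ideal.

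Let $f\in D_1\cap D_2$, say $f-c_i\in\mathfrak m_i$ with $c_i\in k$. Since $-\deg\in L_1\cap L_2$, we have $c_1=c_2$. Then $f-c_1$ has positive value everywhere on $L=L_1\cup L_2$, so $f=c_1$ by the claim.
\end{proof}

\section{Proof of Main Theorem}

It remains to verify the asymptotic condition when the residue field is uncountable.

\begin{lemma}\label{large}
Let $A$ be an integrally closed local domain with uncountable residue field and quotient field $F$. If $F$ is a countably generated $A$-module, then $\bigcap_nT_n(u)\ne0$ for all $u\in F^\times$.
\end{lemma}

\begin{proof}
Let $I=A+Au$. Choose uncountably many $\alpha\in A$ with distinct residues and with $1-\alpha u\ne0$. Any two of the elements $1-\alpha u$ generate $I$. By hypothesis there is a countable subset of $A\setminus\{0\}$ containing a common denominator for each finite subset of $F$. Hence there is one $t\ne0$ in $A$ such that $tI\subseteq(1-\alpha u)A$ for infinitely many $\alpha$.

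Let $p\in I^n$ be a product of $n$ distinct such elements $1-\alpha u$, and let $V\in\Zar(F/A)$. At most one factor of $p$ has value greater than $v(I)$, and that factor has value at most $v(I)+v(t)$. So $v(p)\le n\,v(I)+v(t)$. Since $A$ is integrally closed, $t/p\in(A:_FI^n)$. Therefore $t=p\cdot(t/p)\in T_n(u)$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $A$ is Pr\"ufer, then $A_M$ is a valuation ring of finite rank. It is therefore a G-domain, which gives (a), and (b) follows from Lemma~\ref{basic}(2). Conversely, (a) and Lemma~\ref{large} show that each $A_M$ is asymptotically Pr\"ufer. With (b), the Main Lemma shows that $A$ is Pr\"ufer.
\end{proof}

For the applications, we fix a subring $D$ of $F$ satisfying the following condition.
\begin{itemize}
\item[$(\dagger)$] The members of $\Zar(F/D)$ have bounded rank, and $D$ has an uncountable subset $\Lambda$ in which all differences of distinct elements are units of $D$.
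\end{itemize}
This holds when $D$ is an uncountable field, or a Noetherian local domain with uncountable residue field, and $F$ has finite transcendence degree over the quotient field of $D$. If $V\in\Zar(F/D)$ has rank one, then the image of $D$ in $\kappa(V)$ satisfies $(\dagger)$ with a smaller bound.

\begin{lemma}\label{qf}
Let $X\subseteq\Zar(F/D)$ be inverse closed, and suppose that the point $F$ has a countable neighborhood basis in $X$. Then $A=A(X)$ has quotient field $F$, and $F$ is a countably generated $A$-module.
\end{lemma}

\begin{proof}
The basic neighborhoods of $F$ are the sets $\{V:J\subseteq V\}$ with $J$ finite. So there are finite sets $1\in J_1\subseteq J_2\subseteq\cdots\subseteq F^\times$ such that $F$ is the only member of $X$ containing their union. For $V\in X$, the ring generated by $V$ and this union belongs to $X$, hence equals $F$. Thus for $f\in F$ there is $n$ with $v(f)\ge n\,v(J_n)$, and by compactness $n$ can be chosen independently of $V$. After replacing $J_n$ by the set of products of $n$ of its elements, we have:
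\begin{equation}\label{cofinal}
\text{for each $f\in F$ there is $n$ such that $v(f)\ge v(J_n)$ for all $V\in X$.}
\end{equation}

Because ranks are bounded, $F$ has a finite transcendence basis $h_1,\dots,h_d$ over the quotient field of $D$. Put $h_0=1$ and $H=\{h_0,\dots,h_d\}$. For $\alpha\in\Lambda$ let $\ell_\alpha=\sum_i\alpha^ih_i\ne0$. By the Vandermonde determinant, any $d+1$ of the $\ell_\alpha$ generate $\sum_iDh_i$. So for each $V\in X$, at most $d$ of them have value greater than $v(H)$. Applying \eqref{cofinal} to the $h_i/\ell_\alpha$, we find one $J=J_n$ such that $v(\ell_\alpha)\le v(H)-v(J)$ on $X$ for infinitely many $\alpha$.

Choose $0\ne b\in D[H]$ such that $b$ times any product of $d$ elements of $J$ is integral over $D[H]$. By Lemma~\ref{standard}(2) there is $m$ with $v(b)+d\,v(J)\ge m\,v(H)$ on $X$. Let $p$ be a product of $m+1$ distinct $\ell_\alpha$ from our infinite family. Then $v(p)\le(m+1)v(H)-d\,v(J)$ on $X$. Hence $a_i=bh_i/p\in A$ for all $i$, and $h_i=a_i/a_0$.

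It follows that $F$ is algebraic over the quotient field of $A$. Since $A$ is integrally closed in $F$, the two fields coincide. Finally, choose $0\ne t_n\in A$ with $t_nJ_n\subseteq A$. By \eqref{cofinal}, $F=\bigcup_nt_n^{-1}A$.
\end{proof}

\begin{theorem}\label{top}
Assume $(\dagger)$, and let $X\subseteq\Zar(F/D)$ be inverse closed.
\begin{enumerate}
\item[{\rm (1)}] If $F$ has a countable neighborhood basis in $X$, then $X$ is affine if and only if $X_V$ is affine for each $V\in X$ of rank one.
\item[{\rm (2)}] If each $V\in X$ has a countable neighborhood basis in the subspace $\{U\in X:U\subseteq V\}$, then $X$ is affine. In particular, this holds if $X$ is first countable.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\Lambda$ embeds in every residue field of $A(X)$, so (1) follows from Lemma~\ref{qf} and the Main Theorem. The hypothesis of (2) passes to fibers, so (2) follows from (1) by induction on the bound in $(\dagger)$.
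\end{proof}

Our first consequence is a principal ideal theorem in arbitrary finite rank.

\begin{corollary}
Assume $(\dagger)$. Let $Z\subseteq\Zar(F/D)$ be a nonempty closed set of pairwise incomparable valuation rings whose inverse closure satisfies the hypothesis of Theorem~\ref{top}(2). Then $A(Z)$ is a B\'ezout domain with quotient field $F$.
\end{corollary}

\begin{proof}
By the theorem, $A=A(Z)$ is Pr\"ufer with quotient field $F$. Let $f\in F^\times$, and partition $Z$ into the closed sets $Z_1=\{V\in Z:f\in V\}$ and $Z_2=Z\setminus Z_1$. The centers on $A$ of $V\in Z_1$ and $U\in Z_2$ are incomparable primes, hence comaximal. So some $a\in A$ has $a\in\M_U$ and $1-a\in\M_V$.

For fixed $V$, compactness of $Z_2$ shows that a finite product $a_V$ of such elements lies in $\M_U$ for all $U\in Z_2$, while $1-a_V\in\M_V$. By compactness of $Z_1$, a finite product $1-e$ of elements $1-a_V$ lies in $\M_V$ for all $V\in Z_1$, while $e\in\M_U$ for all $U\in Z_2$. Then $g=e+(1-e)f$ lies in $A+Af$ and generates $V+Vf$ for every $V\in Z$. Therefore $A+Af=Ag$.
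\end{proof}

The next corollary may be compared with \cite[Corollary 5.11]{OCpt}, which treats one-dimensional rings.

\begin{corollary}
Assume $(\dagger)$. Let $A_1,\dots,A_n$ be Pr\"ufer domains containing $D$ with quotient field $F$, and suppose that $F$ is countably generated over each $A_i$. If no two of them have a common valuation overring other than $F$, then $A_1\cap\cdots\cap A_n$ is a Pr\"ufer domain with quotient field $F$.
\end{corollary}

\begin{proof}
The set $X=\bigcup_i\Zar(F/A_i)$ is inverse closed. There is a countable subset of $F$ that is contained in no member of $X$ except $F$. Since $X$ is compact and Hausdorff, $F$ has a countable neighborhood basis in $X$. If $F\ne V\in X$, then $X_V$ is a fiber of a single $\Zar(F/A_i)$, so it is affine. Apply Theorem~\ref{top}(1).
\end{proof}

\begin{corollary}
Let $F$ have finite transcendence degree over an uncountable field $k$, and let $X\subseteq\Zar(F/k)$ be inverse closed. Suppose that $\kappa(V)$ has a countable neighborhood basis in $X_V$ for each $V\in X$ of residual transcendence degree at least $2$ over $k$. Then $X$ is affine if and only if it contains no complete curve; that is, there is no $V\in X$ of residual transcendence degree $1$ with $X_V=\Zar(\kappa(V)/k)$.
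\end{corollary}

\begin{proof}
The holomorphy ring of $\Zar(\kappa(V)/k)$ is algebraic over $k$, so the condition is necessary. For sufficiency, Theorem~\ref{top}(1) and induction reduce us to transcendence degree at most $1$, and degree $0$ is trivial. So let $F$ have transcendence degree $1$, and let $W\in\Zar(F/k)\setminus X$.

No member of $X$ is contained in $W$. By compactness there are $f_1,\dots,f_n\notin W$ such that each $V\in X$ contains some $f_i$. Thus no member of $X$ restricts to the place induced by $W$ on the function field $L=k(f_1,\dots,f_n)$. The other places of $L/k$ intersect in a Dedekind domain with quotient field $L$. Its integral closure in $F$ is a Pr\"ufer domain with quotient field $F$ that is contained in $A(X)$.
\end{proof}

\begin{example}
Neither condition of the Main Theorem can be omitted, and neither can the hypothesis on residue fields.
\begin{enumerate}
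\item[(1)] Let $A=k[x,y]_{(x,y)}$, and let $X$ consist of $F=k(x,y)$ and the localizations of $A$ at height one primes. Then $X$ is inverse closed and $A(X)=A$ is not Pr\"ufer. Each fiber at a rank one member is a single point, so (b) holds. For uncountable $k$, this shows that (a) is needed. For countable $k$, condition (a) also holds and $X$ is first countable. So both the Main Theorem and Theorem~\ref{top} fail for countable residue fields.
\item[(2)] Let $V=k(x)[y]_{(y)}$, $A=k+\M_V$ and $X=\Zar(k(x,y)/A)$. Then $A(X)=A$ is a G-domain, so (a) holds. However, $X_V=\Zar(k(x)/k)$ is not affine, and $A$ is not Pr\"ufer.
\end{enumerate}
\end{example}

\begin{remark}
We leave two points unresolved. Finite valuative dimension is essential to the choice of $W$ in Notation~\ref{setup}, and we do not treat rings of infinite valuative dimension. Also, by the Main Theorem, the condition on Jensen measures in Theorem~\ref{jensen} follows from the condition on fibers when the residue fields are uncountable. We have not decided whether the same is true when they are countable.
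\end{remark}

\end{document}
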